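\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{que}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cex}[theorem]{Counter-example}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\SU}{SU}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\title[A criterion for polynomiality in double-class algebras]{A necessary and sufficient condition for the polynomiality property of double-class algebras}
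\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an increasing sequence of finite groups $K_n$ with sub-groups $K_n^k$ that commute with $K_k$ and are compatibly isomorphic to $K_{n-k}$. We determine exactly when products of $K_n$-double-classes, in all ambient groups, have expansions with a fixed set of terms and polynomial coefficients. This happens if and only if the $K_n^k$-double-classes of $K_n$ have representatives that do not depend on $n$. The normalised structure coefficients are then polynomials in $n$ and in finitely many exponentials $\lambda^n$, for $n$ large.

This removes two hypotheses from a theorem of Tout and puts a third in its optimal form. We deduce polynomiality in $q^n$ for centers and double-class algebras of general linear, affine and classical groups over finite local rings. We also prove it for the super-classes of the uni-triangular groups.
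\end{abstract}

\maketitle

\section{Introduction}

Closed formulas for the structure coefficients of a double-class algebra are rarely available. When the algebra belongs to a sequence indexed by $n$, one can still hope to describe how a given coefficient varies with $n$. In this paper we identify the property of the groups that makes this variation polynomial.

\subsection{Background}

The first result of this kind is the theorem of Farahat and Higman \cite{FH}: the structure coefficients of the center of $\mathbb{C}[\mathcal{S}_n]$ are polynomials in $n$. It was reproved by Ivanov and Kerov \cite{IK} and extended to wreath products by Wang \cite{Wang}. Analogues hold for the Hecke algebra of the pair $(\mathcal{S}_{2n},\mathcal{B}_n)$, see \cite{Tout14}, and for that of $(\mathcal{S}_{kn},\mathcal{S}_k\wr\mathcal{S}_n)$, see \"Ozden \cite{Ozden}.

Tout \cite[Theorems 2.1 and 2.2]{Tout} gave a formula for the structure coefficients of any sequence of pairs $(G_n,K_n)$ satisfying six hypotheses H.0 to H.5. The formula involves the orders of the groups and the sizes of the double-classes, and polynomiality is deduced in each example by inserting these numbers. The hypotheses fail for $GL_n(\mathbb{F}_q)$. Tout asked whether they can be modified to include this case, and whether the super-classes of the uni-triangular groups have a polynomiality property \cite[Questions 7.1 and 7.2]{Tout}.

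Linear groups have been studied one family at a time. Polynomiality in $q^n$ for the center of $\mathbb{C}[GL_n(\mathbb{F}_q)]$ is stated by M\'eliot \cite{Meliot}; see \cite[Remark 3.6]{WW} about the proof. Kannan and Ryba \cite{KR} proved it for the general linear, unitary, symplectic and (for $q$ odd) orthogonal groups over finite fields. Wan and Zhou \cite{WZ} proved stability of the top-degree coefficients for affine groups, and Neretin \cite{Neretin} interpolated a family of double-class algebras of $GL_n(\mathbb{F}_q)$. Harman and Snowden \cite{HS} define Farahat--Higman algebras for oligomorphic groups and compute the relevant counting measures for classical groups over finite fields. They mention finite rings, and general smoothly approximable groups, as directions for further work.

On the side of model theory, Cherlin and Hrushovski \cite[Section 5.2]{CH} and Wolf \cite{Wolf} showed that, in the finite approximations of a smoothly approximable structure, sizes of definable sets are polynomials in parameters attached to the dimensions of certain geometries. These are the general results closest to ours. They concern one structure at a time, and they do not relate the dimensions to the index $n$; compare Counter-example \ref{cex}.

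\subsection{Our results}

We keep the basic setting of \cite{Tout}, in which $K_n$ contains a copy $K_n^k$ of $K_{n-k}$ commuting with $G_k$, and we ask that these copies be identified compatibly. Our main result, Theorem \ref{main}, shows that a single further condition governs polynomiality. Hypotheses H.0 and H.5 are dropped, and the bound $k_1+k_2$ in H.4 is replaced by an arbitrary bound. The resulting condition is necessary as well as sufficient. No knowledge of group orders or class sizes is needed.

For a large family of matrix groups over finite rings we determine the exponentials (Theorem \ref{matrix}). These two theorems answer the first question of Tout. The second is answered by a direct computation in Proposition \ref{super}.

\subsection{Further work}

The proof of Theorem \ref{main} uses one deep result, due to Cherlin and Hrushovski, which depends on the classification of finite simple groups. Theorem \ref{matrix} and Proposition \ref{super} do not use it. We do not identify the numbers $\lambda$ in general. Like \cite[Theorem 2.2]{Tout}, and unlike the results of \cite{KR} over fields, our theorems only concern sufficiently large $n$. See Section \ref{sec:questions}.

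\section{The framework: definitions and main theorem}

\subsection{Hypotheses and definitions}

Let $K_0\subseteq K_1\subseteq\cdots$ be finite groups with union $K$, and let $K\supseteq K^0\supseteq K^1\supseteq\cdots$ be sub-groups. For $X\subseteq K$ we write $X_n=X\cap K_n$; in particular $K_n^k=K^k\cap K_n$. Two hypotheses describe the setting:
\begin{enumerate}
\item[A.1] There is an isomorphism $s:K^0\to K^1$ with $s(K_n^k)=K_{n+1}^{k+1}$ for all $k\leq n$.
\item[A.2] For each $k$, the elements of $K^k$ commute with those of $K_k$.
\end{enumerate}
The condition that we study is the following:
\begin{enumerate}
\item[B] For each $k$ there is an $m$ such that $K_n=K_n^kK_mK_n^k$ for all $n\geq m$.
\end{enumerate}

\begin{definition}
An \emph{ambient sequence} is an increasing sequence of finite groups $G_n\supseteq K_n$ such that the elements of $K^k$ commute with those of $G_k$, for each $k$. Its union is denoted by $G$.
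\end{definition}

For $x\in G_n$, let $\overline{\mathbf{x}}^n$ be the sum in $\mathbb{C}[G_n]$ of the elements of the double-class $K_nxK_n$. Given $x_1,x_2,x_3\in G$, the structure coefficient $c_{1,2}^3(n)$ is the coefficient of $\overline{\mathbf{x}_3}^n$ in $\overline{\mathbf{x}_1}^n\,\overline{\mathbf{x}_2}^n$.

We identify two functions of $n$ if they agree for all large $n$. For a finite set $\Lambda$ of non-zero algebraic integers, $\cP_\Lambda$ denotes the $\overline{\mathbb{Q}}$-algebra generated by the functions $n$ and $\lambda^n$, $\lambda\in\Lambda$. It is stable under translations of $n$.

\begin{rem}
In \cite{Tout}, H.1 asks for isomorphisms $K_n^k\simeq K_{n-k}$. When $K^0=K$, A.1 asks that they be the powers of one map $s$. Allowing $K^0\neq K$ lets us include groups such as the affine groups. Hypothesis H.2 is A.2, and the proofs of \cite{Tout} use it for $G_k$, as in our definition of an ambient sequence. Hypothesis H.3 is built into our notation. Hypothesis H.4 says that every double-class $K_n^{k_1}yK_n^{k_2}$ in $K_n$ meets $K_{k_1+k_2}$, so it implies B with $m=2k$.

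We do not assume H.0, which says that $K_{n+1}xK_{n+1}\cap G_n=K_nxK_n$. Nor do we assume H.5, which says that suitable intersections of conjugates of the groups $K_n^k$ are again groups of this form.

The compatibility in A.1 is the only point where we ask for more than \cite{Tout}. It cannot be omitted in general (Counter-example \ref{cex}), but it can be when H.4 and H.5 hold (Proposition \ref{original}).
\end{rem}

\subsection{Main theorem}

\begin{theorem}\label{main}
Suppose that A.1 and A.2 hold. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition B holds.
\item[(ii)] For every ambient sequence and all $x_1,x_2\in G$ there is an $m$ such that, for all large $n$, each double-class occurring in $\overline{\mathbf{x}_1}^n\,\overline{\mathbf{x}_2}^n$ meets $G_m$.
\item[(iii)] There is a finite set $\Lambda$ of non-zero algebraic integers with the following property. For every ambient sequence and all $x_1,x_2\in G$, there exist $z_1,\dots,z_t\in G$ and $p_1,\dots,p_t\in\cP_\Lambda$ such that, for all large $n$,
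\[
\overline{\mathbf{x}_1}^n\,\overline{\mathbf{x}_2}^n=|K_n|\sum_{i=1}^t p_i(n)\,\overline{\mathbf{z}_i}^n .
\]
\end{enumerate}
When they hold, $c_{1,2}^3(n)/|K_n|\in\cP_\Lambda$ for all $x_1,x_2,x_3\in G$.
\end{theorem}

The proof is given in Section \ref{sec:proof}. Note that one set $\Lambda$ serves for all ambient sequences and all elements. It will be the set of non-zero eigenvalues of a matrix with non-negative integer entries.

\section{Open sub-groups and structure coefficients}\label{sec:open}

In this section we assume A.2 and B. A sub-group of $K$ is called \emph{open} if it contains some $K^k$. If $g\in K_m$, then $gK^kg^{-1}\supseteq K^{\max(k,m)}$ by A.2. Hence conjugates and finite intersections of open sub-groups are open.

\begin{lem}\label{finite}
Let $U,V$ be open. Then $U\backslash K/V$ is finite and, for all large $n$, each $(U,V)$-double-class meets $K_n$ in exactly one $(U_n,V_n)$-double-class. Moreover, only finitely many sub-groups of $K$ contain $U$.
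\end{lem}

\begin{proof}
Choose $k$ with $K^k\subseteq U\cap V$, and take $m$ as in B. For $n\geq m$, the set $U_n\backslash K_n/V_n$ is the quotient of the finite set $K_m$ by an equivalence relation that increases with $n$. This relation is eventually constant, and the quotient is then $U\backslash K/V$. A sub-group containing $U$ is a union of $(U,U)$-double-classes, which gives the last assertion.
\end{proof}

\begin{prop}\label{coef}
Let $(G_n)$ be an ambient sequence and $x_1,x_2,x_3\in G_k$. There are a sub-group $U$ with $K^k\subseteq U\subseteq K$ and a union $D\subseteq K$ of $(K^k,U)$-double-classes such that, for all large $n$,
\[
\frac{c_{1,2}^3(n)}{|K_n|}=\frac{|D_n|}{|U_n|}\in\mathbb{Z}.
\]
\end{prop}

\begin{proof}
For $n\geq k$ put
\[
U(n)=K_n\cap x_1K_nx_1^{-1},\qquad D(n)=\{g\in K_n : x_1^{-1}g^{-1}x_3\in K_nx_2K_n\}.
\]
The number $c_{1,2}^3(n)$ counts the $y\in K_nx_1K_n$ with $y^{-1}x_3\in K_nx_2K_n$. Each $y\in K_nx_1K_n$ can be written $gx_1h$, with $g,h\in K_n$, in exactly $|U(n)|$ ways, and the condition on $y$ means $g\in D(n)$. Thus $c_{1,2}^3(n)=|K_n||D(n)|/|U(n)|$.

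We have $K_n^k\subseteq U(n)$ and $K_n^kD(n)U(n)=D(n)$, since $K_n^k$ commutes with $x_1$ and $x_3$. Both sets increase with $n$; let $U$ and $D$ be their unions. Each of the finitely many $(K^k,K^k)$-double-classes in $D$ meets $D(n)$ for large $n$. By Lemma \ref{finite}, $D(n)=D_n$ for large $n$. Similarly $U(n)=U_n$.
\end{proof}

Now assume A.1 as well, and put $\Gamma=K^0$. For an open sub-group $U\subseteq\Gamma$ define
\[
f_U(n)=[\Gamma_n:U_n].
\]
Let $U$ be any open sub-group of $K$ and $D$ a union of $(K^j,U)$-double-classes. By Lemma \ref{finite}, and because $s^j$ maps $\Gamma_{n-j}$ onto $K_n^j$, we have for large $n$
\begin{equation}\label{mackey}
\frac{|D_n|}{|U_n|}=\sum_{g\in K^j\backslash D/U}\big[K_n^j:(K^j\cap gUg^{-1})_n\big]
=\sum_{g\in K^j\backslash D/U}f_{s^{-j}(K^j\cap gUg^{-1})}(n-j).
\end{equation}
It therefore suffices to understand the functions $f_U$. For $D=\Gamma$ and $j=1$, formula \eqref{mackey} is a system of linear recurrences between them. The system is infinite, and our task is to extract a finite one.

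\section{The lattice of open sub-groups}\label{sec:lattice}

In this section we assume A.1, A.2 and B, and all sub-groups lie in $\Gamma$.

Let $\cL$ be the set of commensurability classes $[U]$ of open sub-groups. Write $[V]\leq[U]$ if $U\cap V$ has finite index in $U$. The least element of $\cL$ is $0=[\Gamma]$, and $[U]\vee[V]=[U\cap V]$. Every element lies below some $b_k:=[K^k]$. The group $\Gamma$ acts on $\cL$ by conjugation, and $\St(a)$ denotes the stabiliser of $a$.

\begin{lem}\label{stab}
For $a\in\cL$, the group $\St(a)$ is open and $[\St(a)]=a$. An open sub-group $U$ fixes only finitely many elements of $\cL$, and the orbit $Ua$ is finite if and only if $a\leq[U]$.
\end{lem}

\begin{proof}
Let $a=[V]$. Then $\St(a)$ contains $V$ and is a finite union of double-classes $VgV$. Each of them is a finite union of cosets of $V$, since $V$ and $gVg^{-1}$ are commensurable. So $[\St(a)]=a$. In particular $\St(a)$ determines $a$, and Lemma \ref{finite} gives the second assertion. The third follows from $|Ua|=[U:U\cap\St(a)]$.
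\end{proof}

\subsection{Modularity}

This is the only subsection that uses model theory. Algebraic closure $\acl$ is taken among the imaginary elements, that is, in $M^{\mathrm{eq}}$.

\begin{theorem}[Cherlin--Hrushovski]\label{CH}
Let $M$ be a countably infinite $\aleph_0$-categorical structure whose basic relations are the orbits of $\Aut(M)$ on tuples. Suppose that, for each $t$, every finite subset of $M$ lies in a finite subset $N$ with the following property: two $t$-tuples of $N$ in the same $\Aut(M)$-orbit are in the same orbit of the setwise stabiliser of $N$. Then the theory of $M$ is supersimple of finite $\SU$-rank, and any two algebraically closed sets are independent over their intersection.
\end{theorem}

Such a structure is weakly approximable in the sense of \cite[Section 2.1.1]{CH}. It is therefore Lie coordinatizable, and has finite rank, type amalgamation and modularity \cite[Section 1.2, Theorems 2 and 5, and Chapter 5]{CH}. We have stated these properties in the usual language of simple theories \cite{KP}.

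\begin{prop}\label{modular}
\leavevmode
\begin{enumerate}
\item $\cL$ is a modular lattice in which every element $a$ has finite height $\hgt(a)$.
\item Let $w$ be an atom of $\cL$ and $U$ an open sub-group with $w\not\leq[U]$. Then every family of pairwise disjoint sets of the form $gUw$, $g\in\Gamma$, is finite.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) it is enough to treat each interval $[0,b_k]$, and we may suppose $b_k\neq0$. Let $M=\Gamma/K^k$, with base point $o$, and take the $\Gamma$-orbits on tuples as relations.

We claim that $\Gamma$ has finitely many orbits on $M^t$ and that, for large $n$, each of them meets $(\Gamma_no)^t$ in a single $\Gamma_n$-orbit. This follows by induction on $t$: move the first $t-1$ entries to one of finitely many fixed tuples, and apply Lemma \ref{finite} to the stabiliser of that tuple and to $K^k$. Hence $M$ is $\aleph_0$-categorical, $\Gamma$ has dense image in $\Aut(M)$, and Theorem \ref{CH} applies with $N=\Gamma_no$.

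An imaginary element $e$ has an open stabiliser in $\Gamma$, and $e\in\acl(e')$ if and only if $[\St(e)]\leq[\St(e')]$. Conversely, a sub-group containing the stabiliser of a tuple of $M$ is the stabiliser of an imaginary element.

We show that this applies to $\St(a)$ for every $a\leq b_k$. The orbit $E=K^ka$ is finite. Its elements that are not below $a$ have infinite $\St(a)$-orbits. By Neumann's separation lemma (a finite set of points with infinite orbits can be moved off any finite set, see \cite{Cameron}), some $h\in\St(a)$ moves all of them out of $E$. Then $a$ is the greatest element of $E\cap hE$. So $a$ is fixed by $K^k\cap hK^kh^{-1}$, the stabiliser of $(o,ho)$.

Thus $[0,b_k]$ is isomorphic to the poset of the sets $\acl(e)$ with $e\in\acl(o)$. On this poset the $\SU$-rank is strictly increasing and bounded by $\SU(o)$. So the poset has finite length and consists of all algebraically closed subsets of $\acl(o)$; in particular it is a lattice. Independence over the intersection gives
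\[
\SU(A\vee A')+\SU(A\cap A')=\SU(A)+\SU(A').
\]
A lattice with a strictly increasing function satisfying this identity is modular.

For (2), choose $k$ with $K^k\subseteq U\cap\St(w)$. Then $\Gamma w$ and $\Gamma/U$ are sets of imaginary elements of $M$. Let $e$ be the base point of $\Gamma/U$. Since $w\wedge[U]=0$, the elements $w$ and $e$ are independent over $\emptyset$. So the formula with parameter $e$ that defines $Uw$ does not divide over $\emptyset$. An infinite family of pairwise disjoint conjugates of $Uw$ would witness that it divides.
\end{proof}

\subsection{The shift on points}

We call the atoms of $\cL$ \emph{points}. The \emph{line} through two distinct points $a,a'$ is the set of points below $a\vee a'$. Write $a\sim a'$ if $a=a'$ or if this line has a third point. We recall the classical facts on atoms of modular lattices \cite[Section V.5]{Gratzer}. The relation $\sim$ is an equivalence relation. Its classes, which we call \emph{components}, are irreducible projective spaces. The points below an element of finite height lie in finitely many components, and form a finite-dimensional subspace of each.

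The map $s$ induces an isomorphism from $\cL$ onto $\{a\in\cL:a\geq b_1\}$. Define
\[
\pi(a)=s^{-1}(a\vee b_1),\qquad\text{so that}\qquad \pi^j[U]=[s^{-j}(K^j\cap U)].
\]
The map $\pi$ preserves joins and satisfies $\pi(s(g)a)=g\,\pi(a)$ for $g\in\Gamma$. By modularity,
\begin{equation}\label{interval}
\pi^j \text{ maps the interval } [a\wedge b_j,\,a] \text{ isomorphically onto } [0,\pi^j(a)].
\end{equation}
In particular $\pi$ preserves the set $\cA$ consisting of $0$ and the points.

A subset of $\cA$ is \emph{bounded} if it meets finitely many $\Gamma$-orbits. By Lemma \ref{finite} it then meets finitely many $K^j$-orbits, for every $j$. This has two consequences. First, by Lemma \ref{stab}, a bounded set has only finitely many elements below $b_j$. Second, $\pi$ maps bounded sets to bounded sets. Note also that $\pi$ maps $\Gamma$-invariant sets to $\Gamma$-invariant sets.

\begin{lem}\label{components}
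$\Gamma$ has finitely many orbits on the set of components.
\end{lem}

\begin{proof}
Let $a\neq a'$ be points not below $b_1$, with $\pi(a)\sim\pi(a')$. Then $a\sim a'$. Indeed, either $(a\vee a')\wedge b_1$ is a third point of their line, or it is $0$ and \eqref{interval} identifies the two lines.

For a point $a$, let $O(a)$ be the orbit of its component. By the above and the identity $g\pi(a')=\pi(s(g)a')$, the rule $\rho(O(\pi(a)))=O(a)$, for points $a\not\leq b_1$, defines a partial map $\rho$ on the set of orbits of components. Let $\mathcal{F}$ be the finite set of the $O(a)$ with $a\leq b_1$.

Fix a point $a$. For $a'\in\Gamma a$, let $j(a')$ be the largest $j$ with $\pi^j(a')\neq0$. Then $\pi^{j(a')}(a')\leq b_1$, so $O(a)\in\rho^{j(a')}(\mathcal{F})$. The orbit $\Gamma a$ is infinite and has finitely many elements below each $b_j$, so $j(a')$ takes infinitely many values. Hence there is an $O'\in\mathcal{F}$ with $O(a)=\rho^j(O')$ for two different values of $j$. The forward $\rho$-orbit of $O'$ is then finite. Thus every $O(a)$ lies in the union of those forward orbits of elements of $\mathcal{F}$ that are finite.
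\end{proof}

\begin{lem}\label{lines}
Every line is finite.
\end{lem}

\begin{proof}
It suffices to consider a line in a component $P$ with more than one point. The stabiliser $\St(P)$ contains $\St(a)$ for all $a\in P$. So $[\St(P)]$ lies below two distinct points, and $\St(P)$ has finite index in $\Gamma$. Its orbits in $P$ are therefore infinite bounded sets, and $P$ does not lie below any $b_j$. Hence $P$ has infinite dimension. By the coordinatisation theorem and the fundamental theorem of projective geometry \cite{Baer}, $P=\mathbb{P}(\mathbf{V})$ for a vector space $\mathbf{V}$ over a division ring $\mathbb{D}$, and each element of $\St(P)$ is induced by a semi-linear map.

Let the line join $[v]$ and $[w]$, and let $U$ be the open sub-group fixing $[v]$, $[w]$ and $[v+w]$. Each $g\in U$ has a semi-linear lift fixing $v$ and $w$. If $\sigma_g$ is the associated automorphism of $\mathbb{D}$, then $g[v+\alpha w]=[v+\sigma_g(\alpha)w]$.

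Given $\alpha,\beta\in\mathbb{D}$, the stabiliser in $U$ of $[v+\alpha w]$ and $[v+\beta w]$ is open. It fixes $[v+\gamma w]$ for every $\gamma$ in the division ring generated by $\alpha$ and $\beta$. This division ring is finite by Lemma \ref{stab}, hence commutative by Wedderburn's theorem. So $\mathbb{D}$ is commutative.

Now let $g\in U$, say $g\in K_m$. By A.2, $g$ fixes every element of $\cL$ above $b_m$, so $\pi^m(ga)=\pi^m(a)$ for all $a$. Let $\mathbb{P}(\mathbf{V}')$ be the finite-dimensional subspace of points of $P$ below $b_m$; it is preserved by $g$. If $a\in P$ and $ga\neq a$, then by \eqref{interval} the line through $a$ and $ga$ meets $\mathbb{P}(\mathbf{V}')$. So $g$ acts trivially on $\mathbb{P}(\mathbf{V}/\mathbf{V}')$, and its lift acts on $\mathbf{V}/\mathbf{V}'$ as a scalar. As $\mathbb{D}$ is commutative, $\sigma_g$ is the identity. Thus $U$ fixes the line pointwise, and the line is finite by Lemma \ref{stab}.
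\end{proof}

The next proposition provides our finite system of recurrences. The use of a maximal disjoint family is borrowed from Ruzsa's covering argument \cite{Ruzsa}.

\begin{prop}\label{absorb}
There is a bounded $\Gamma$-invariant set $Z_0\subseteq\cA$ with $\pi(Z_0)\subseteq Z_0$ such that every bounded set $Z$ satisfies $\pi^j(Z)\subseteq Z_0$ for all large $j$.
\end{prop}

\begin{proof}
By Lemma \ref{components}, there is a bounded invariant set $Y$ of points that meets every component. Put
\[
W=\{0\}\cup\{w\in\cA : w\leq y\vee y'\text{ for some }y,y'\in Y\}.
\]
This set is invariant. It is bounded, because $\Gamma$ has finitely many orbits on $Y\times Y$ and lines are finite. We claim that every bounded $Z$ satisfies
\begin{equation}\label{cover}
\pi^j(Z)\subseteq\pi^j(W)\quad\text{for all large }j.
\end{equation}

We may suppose that $Z=\Gamma z_0$ for a point $z_0\notin Y$. Choose $y_0\in Y$ with $y_0\sim z_0$, and a third point $w_0$ on their line. Put $C=\St(z_0)w_0$. Every element of $gC$ is a third point on a line joining $gz_0$ to a point of $Y$. By Proposition \ref{modular}(2), there is a finite maximal family $g_1C,\dots,g_tC$ of pairwise disjoint translates of $C$. Let $j$ be so large that $g_iz_0\leq b_j$ for all $i$.

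Let $z=gz_0$. By maximality, $gC$ and some $g_iC$ have a point $w$ in common. So there are $y,y'\in Y$ with $z\leq w\vee y$ and $w\leq g_iz_0\vee y'$. It follows that $z\leq b_j\vee y\vee y'$, whence $\pi^j(z)\leq\pi^j(y\vee y')$. If $(y\vee y')\wedge b_j=0$, then \eqref{interval} shows that $\pi^j(z)$ is the image of an element of $\cA$ below $y\vee y'$. Otherwise $\pi^j(y\vee y')$ has height at most $1$, and $\pi^j(z)$ is $0$, $\pi^j(y)$ or $\pi^j(y')$. This proves \eqref{cover}.

Applying \eqref{cover} to $Z=\pi(W)$, we find $j_0$ such that $\pi^{j+1}(W)\subseteq\pi^j(W)$ for all $j\geq j_0$. The set $Z_0=\pi^{j_0}(W)$ has the required properties.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{theorem}\label{index}
Under A.1, A.2 and B, there is a finite set $\Lambda$ of non-zero algebraic integers such that $f_U\in\cP_\Lambda$ for every open sub-group $U$ of $\Gamma$.
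\end{theorem}

\begin{proof}
For $a\in\cL$ put $f_a=f_{\St(a)}$. For large $n$, this function depends only on the orbit of $a$. If $[U]=a$, then $U$ has finite index in $\St(a)$ and $f_U=[\St(a):U]f_a$ for large $n$. So it suffices to treat the $f_a$. Formula \eqref{mackey} with $D=\Gamma$ gives, for each $j$, a finite expansion
\begin{equation}\label{rec}
f_a(n)=\sum_i m_i\,f_{\pi^j(g_ia)}(n-j),\qquad g_i\in\Gamma,\quad m_i\in\mathbb{Z}_{>0}.
\end{equation}

Let $F(n)$ be the vector of the $f_a(n)$, where $a$ runs over representatives of the finitely many orbits in $Z_0$. By \eqref{rec} with $j=1$, there is a non-negative integer matrix $T$ such that $F(n)=TF(n-1)$ for large $n$. Let $\Lambda$ be the set of non-zero eigenvalues of $T$. The Jordan form of $T$ shows that $f_a\in\cP_\Lambda$ for $a\in Z_0$. By Proposition \ref{absorb} and \eqref{rec} with $j$ large, the same holds for all $a\in\cA$.

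We continue by induction on the height, in the manner of the coordinatisation arguments of \cite{CH}. Let $\hgt(a)\geq2$ and choose a point $w\leq a$. Put $V=\St(w)$ and $U=V\cap\St(a)$. Then $[U]=a$ and
\[
f_U(n)=f_w(n)\,\frac{|V_n|}{|U_n|}.
\]
Choose $j$ with $K^j\subseteq V$. By \eqref{mackey}, $|V_n|/|U_n|$ is a linear combination of functions $f_{\pi^j(ga)}(n-j)$ with $g\in V$. For such $g$ we have $w\leq ga\wedge b_j$, so $\hgt(\pi^j(ga))<\hgt(a)$ by \eqref{interval}. Hence $f_U\in\cP_\Lambda$, and so $f_a\in\cP_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). Proposition \ref{coef}, formula \eqref{mackey} and Theorem \ref{index} show that $c_{1,2}^3(n)/|K_n|\in\cP_\Lambda$ for all $x_1,x_2,x_3$. If $x_1,x_2\in G_k$ and $m$ is as in B, then for large $n$
\[
K_nx_1K_nx_2K_n=\bigcup_{h\in K_m}K_nx_1hx_2K_n .
\]
The partition of the finite set $x_1K_mx_2$ by $K_n$-double-classes becomes coarser as $n$ grows, so it is eventually constant. Taking representatives $z_1,\dots,z_t$ of its blocks gives (iii). Clearly (iii) implies (ii).

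Assume (ii) and fix $k$. Let $o$ be the base point of $K/K^k$, and let $\mathbb{F}_2[K_no]$ be the permutation module on its $K_n$-orbit. Put $G_n=K_n$ for $n<k$ and
\[
G_n=\mathbb{F}_2[K_no]^2\rtimes K_n\quad\text{for }n\geq k.
\]
For $n\geq k$ the group $K^n$ fixes $K_no$ pointwise by A.2, so $(G_n)$ is an ambient sequence. Its double-classes correspond to the $K_n$-orbits on $\mathbb{F}_2[K_no]^2$.

Take $x_1=(o,0)$ and $x_2=(0,o)$. The product of their double-classes contains $(o,go)$ for every $g\in K_n$. By (ii) there is an $m\geq k$ such that, for all large $n$ and all $g\in K_n$, we can write $(o,go)=h(uo,vo)$ with $h\in K_n$ and $u,v\in K_m$. Then $hu$ and $g^{-1}hv$ lie in $K_n^k$, and
\[
g=(hu)(u^{-1}v)(g^{-1}hv)^{-1}\in K_n^kK_mK_n^k .
\]
After increasing $m$, this holds for all $n\geq m$, which is B.
\end{proof}

\section{Applications and results of polynomiality}

This section uses Section \ref{sec:open} but not Section \ref{sec:lattice}. We also need a classical fact.

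\begin{lem}\label{rational}
A rational function in $\mathbb{Q}(X)$ that takes integer values at infinitely many integers is a polynomial.
\end{lem}

\begin{proof}
Write it as a polynomial plus a rational function $r$ that vanishes at infinity. At the given integers the values of $r$ have bounded denominators and tend to $0$. So $r$ has infinitely many zeros.
\end{proof}

\subsection{Matrix groups over finite rings}

Let $R\neq0$ be a finite ring, not necessarily commutative. Let $q>1$ be an integer such that the order of every finite left or right $R$-module is a power of $q$. For instance, $R$ may be local with residue field $\mathbb{F}_q$, or $q$ may be a prime and $|R|$ a power of $q$.

Fix a finite abelian group $A$, a finite left $R$-module $L$ and a finite right $R$-module $L'$. Put $Q=L\oplus L'$ and $V_n=A\oplus Q^n$. The group $GL_n(R)$ acts on $V_n$, trivially on $A$ and by $(u,v)\mapsto(gu,vg^{-1})$ on $L^n\oplus L'^n$. We embed the group $\Aut(V_n)$ of additive automorphisms in $\Aut(V_{n+1})$ by letting it act trivially on the last copy of $Q$.

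Let $K$ be any sub-group of $\bigcup_n\Aut(V_n)$ that contains the images of all the $GL_n(R)$, and put $K_n=K\cap\Aut(V_n)$. Let $K^k$ consist of the elements of $K$ that fix $V_k$ pointwise and preserve the sum of the remaining copies of $Q$. Then A.2 is clear. Moving the copies of $Q$ one step to the right gives A.1, since on $K_n^0$ this map is conjugation by a permutation matrix of $K_{n+1}$. Any increasing sequence with $K_n\subseteq G_n\subseteq\Aut(V_n)$ is ambient.

\begin{theorem}\label{matrix}
These groups satisfy B. For every ambient sequence and all $x_1,x_2,x_3\in G$, the quotient $c_{1,2}^3(n)/|K_n|$ is, for large $n$, a polynomial in $q^n$ with rational coefficients.
\end{theorem}

\begin{proof}
\emph{Step 1: cosets as words.} Fix $k$. Let $\iota$ be the inclusion of $V_k$ in $\bigcup_nV_n$ and $\mathrm{pr}$ the projection onto $V_k$. The \emph{frame} of $g\in K$ is the pair $\phi(g)=(g\circ\iota,\mathrm{pr}\circ g^{-1})$. Frames correspond bijectively to the cosets $gK^k$. A frame consists of its components on $V_k$, for which there are finitely many possibilities, and of a word recording its components on the later copies of $Q$. We ignore trailing zeros in words. The letters lie in $E=E_1\oplus E_2$, where
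\[
E_1=\Hom_{\mathbb{Z}}(V_k,L)\oplus\Hom_{\mathbb{Z}}(L',V_k),\qquad
E_2=\Hom_{\mathbb{Z}}(V_k,L')\oplus\Hom_{\mathbb{Z}}(L,V_k).
\]
Here $E_1$ is a left module and $E_2$ a right module. The group $GL_{n-k}(R)$, acting through $K_n^k$, leaves the components on $V_k$ unchanged. It acts on words $(u,v)\in E_1^{n-k}\oplus E_2^{n-k}$ by $(gu,vg^{-1})$.

\emph{Step 2: condition B.} Let $N$ be the characteristic of $R$. Let $h$ be the square matrix of size $N+1$ whose first column consists of ones and whose other columns are the differences $\varepsilon_i-\varepsilon_1$ of standard basis vectors. The column sums are $1,0,\dots,0$ modulo $N$, and the last $N$ columns form a basis of the vectors of sum zero. So $h$ is invertible and the first row of $h^{-1}$ consists of ones. Hence, for each letter $e$, the matrix $h$ maps $(e,0,\dots,0)$ to $(e,\dots,e)$.

Using $h^{-1}$ and permutation matrices, we can move any word to one in which each non-zero letter occurs at most $N$ times, and then to a word of length at most $N|E|$. The finitely many frames with such words all lie in $\phi(K_m)$ for some $m\geq k$. For $n\geq m$, every frame whose word has length at most $n-k$ thus lies in $K_n^k\phi(K_m)$. This proves B. It also shows that $\phi(K_n)$ is exactly the set of these frames.

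\emph{Step 3: counting words.} The orbits of words under $\bigcup_nGL_n(R)$ form a finite commutative monoid $\mathcal{M}$ under concatenation. It is generated by the classes $[e]$ of the letters, and $[e]^{N+1}=[e]$. Since $X^{N+1}-X$ has simple roots, $\mathbb{C}[\mathcal{M}]$ is a product of copies of $\mathbb{C}$. The number $\nu_\omega(n)$ of words of $E^n$ in an orbit $\omega$ is the coefficient of $\omega$ in $(\sum_e[e])^n$. It is therefore a linear combination of the $\lambda_\chi^n$, where $\chi:\mathcal{M}\to(\mathbb{C},\times)$ is a monoid homomorphism and
\[
\lambda_\chi=\sum_{(u,v)\in E}\chi(u,v).
\]

We show that $\lambda_\chi$ is a power of $q$. We have $\chi(0,0)=1$, and invariance under elementary matrices gives, for $r\in R$,
\begin{equation}\label{func}
\chi(u_1,v_1)\,\chi(u_2,v_2)=\chi(u_1+ru_2,v_1)\,\chi(u_2,v_2-v_1r).
\end{equation}
Taking one of the two letters to be zero shows that $\chi(u,v)\neq0$ implies $\chi(ru,0)=\chi(0,vr)=1$ for all $r$. Taking $v_1=v_2=0$, and then $u_1=u_2=0$, now shows that
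\[
S_1=\{u:\chi(u,0)=1\},\qquad S_2=\{v:\chi(0,v)=1\}
\]
are submodules. Taking $u_1=0$, $v_2=0$ and $r=1$ gives $\chi(u,v)\chi(u,-v)=1$ on $S_1\times S_2$. So the support of $\chi$ in $E$ is $S_1\times S_2$.

On this support, \eqref{func} with $v_2=v_1r$ shows that $\chi(\cdot,v)$ is a character of $S_1$ and that $\chi(u,vr)=\chi(ru,v)$. With $u_1=0$ and $r=1$, it shows that $\chi(u,\cdot)$ is a character of $S_2$. Hence $S_0=\{v\in S_2:\chi(S_1,v)=1\}$ is a submodule. By orthogonality of characters, $\lambda_\chi=|S_1||S_0|$, a power of $q$.

\emph{Step 4: conclusion.} Let $X$ be a union of $(K^k,K^k)$-double-classes. By Step 2, for large $n$ the integer $|X_n|/|K_n^k|$ is a fixed finite sum of numbers $\nu_\omega(n-k)$. It is therefore a polynomial in $q^n$, necessarily with rational coefficients. Apply this to the sets $D$ and $U$ of Proposition \ref{coef}. It follows that $c_{1,2}^3(n)/|K_n|$ is an integer-valued rational function of $q^n$, and Lemma \ref{rational} ends the proof.
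\end{proof}

\begin{cor}
Let $R$ be a finite commutative local ring with residue field $\mathbb{F}_q$, and fix $d\geq0$. For each of the sequences of pairs
\[
(GL_{2n}(R),Sp_{2n}(R)),\quad (GL_{2n}(R),GL_n(R)\times GL_n(R)),\quad (GL_{d+n}(R),GL_n(R)),
\]
the structure coefficients divided by $|K_n|$ are polynomials in $q^n$ for large $n$.
\end{cor}

\begin{proof}
Take $(A,L,L')$ equal to $(0,R,R)$, $(0,R^2,0)$ and $(R^d,R,0)$ respectively.
\end{proof}

\subsection{Sequences satisfying H.1 to H.5}

We check that the sequences considered in \cite{Tout} satisfy the conclusion of Theorem \ref{main}, even if the isomorphisms in H.1 are not compatible. They satisfy A.2 and B. Moreover, H.1 and H.5, in the form in which they are used there, give the following property:
\begin{enumerate}
\item[$(*)$] $|K_n^k|=|K_{n-k}|$, and for each $(K^k,K^k)$-double-class $X$ there is an $m$ with $k\leq m\leq 2k$ such that $|X_n|=|K_{n-k}|^2/|K_{n-m}|$ for large $n$.
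\end{enumerate}

\begin{prop}\label{original}
Assume A.2, B and $(*)$, and put $u_n=|K_n|/|K_{n-1}|$. For every ambient sequence, $c_{1,2}^3(n)/|K_n|$ is a polynomial in $u_n$ for large $n$. Statement (iii) of Theorem \ref{main} holds with $\Lambda$ consisting of one positive integer.
\end{prop}

\begin{proof}
Summing $(*)$ over the double-classes for $k=1$ gives $u_n=\alpha+\beta u_{n-1}$ for large $n$, with integers $\alpha\geq1$ and $\beta\geq0$. For a union $X$ of $(K^k,K^k)$-double-classes, $(*)$ expresses $|X_n|/|K_{n-k}|$ as a polynomial in finitely many of the $u_{n-i}$.

If $\beta=0$, these numbers are eventually constant, and so is $c_{1,2}^3(n)/|K_n|$ by Proposition \ref{coef}. Otherwise $u_n\to\infty$ and each $u_{n-i}$ is an affine function of $u_n$. Proposition \ref{coef} and Lemma \ref{rational} then give the first assertion. Finally, $u_n$ is an affine function of $n$ or of $\beta^n$, and the $z_i$ are obtained from B as in Section \ref{sec:proof}.
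\end{proof}

\section{The case of centers of group algebras}

\begin{theorem}\label{center}
Assume A.1, A.2 and B, and let $x_1,x_2,x_3\in K$. In the center of $\mathbb{C}[K_n]$, the coefficient of the conjugacy class of $x_3$ in the product of the classes of $x_1$ and $x_2$ belongs to $\cP_\Lambda$. For the groups of Theorem \ref{matrix}, it is a polynomial in $q^n$ for large $n$.
\end{theorem}

\begin{proof}
Embed $K_n$ diagonally in $G_n=K_n\times K_n$; this is an ambient sequence. The double-classes are the preimages of the conjugacy classes under $(g,h)\mapsto gh^{-1}$. The structure coefficient for $(x_1,1),(x_2,1),(x_3,1)$ counts the pairs $(g,h)$ such that $y=gh^{-1}$ is conjugate to $x_1$ and $g^{-1}x_3h$ is conjugate to $x_2$. Since $g^{-1}x_3h$ is conjugate to $y^{-1}x_3$, this number is $|K_n|$ times the coefficient in the center. Now apply Theorem \ref{main} or Theorem \ref{matrix}.
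\end{proof}

\begin{cor}
Let $R$ be a finite local ring with residue field $\mathbb{F}_q$. The structure coefficients of the centers of the group algebras of $GL_n(R)$ and $R^n\rtimes GL_n(R)$ are polynomials in $q^n$ for large $n$. If $R$ is commutative, of any characteristic, the same holds for the isometry group of the orthogonal sum of a fixed finite alternating, quadratic or hermitian $R$-module and $n$ hyperbolic planes.
\end{cor}

\begin{proof}
For the first two families take $(A,L,L')=(0,R,0)$ and $(R,R,0)$. For the others, let $A$ be the fixed module and $L=L'=R$.
\end{proof}

Every finite ring $R$ is a product of rings of prime power order. So for arbitrary $R$ the coefficients for $GL_n(R)$ are, for large $n$, products of polynomials in $p^n$, one for each prime $p$ dividing $|R|$.

\begin{cex}\label{cex}
Hypothesis A.1 cannot be replaced by abstract isomorphisms. Choose any sequence $\epsilon_n\in\{0,1\}$. Let $K_0$ be trivial and
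\[
K_n=\mathcal{S}_{2n-\epsilon_n}\times\mathcal{S}_{2n-1+\epsilon_n}\qquad(n\geq1).
\]
Let $K^k$ be the sub-group fixing $1,\dots,2k$ in both factors. Then $K_n^k\simeq K_{n-k}$, A.2 holds, and B holds with $m=2k+1$. The coefficient of the identity in the square of the class of transpositions of the first factor is $\binom{2n-\epsilon_n}{2}$. As $(\epsilon_n)$ varies, we obtain uncountably many functions up to eventual equality. The union of all the algebras $\cP_\Lambda$ is countable, so most of these functions do not belong to it.
\end{cex}

\section{Other applications and open questions}

\subsection{The super-classes of the uni-triangular groups}

Let $\mathbf{u}_n$ be the algebra of strictly upper triangular matrices of size $n$ over $\mathbb{F}_q$, and let $UT_n=1+\mathbf{u}_n$. Embed $\mathbf{u}_k$ in the upper left corner of $\mathbf{u}_n$. Put $\mathcal{O}_x(n)=UT_n\,x\,UT_n$; the super-class of $x$ is $1+\mathcal{O}_x(n)$. Let $d_{x,y}^z(n)$ be the coefficient of the super-class of $z$ in the product of those of $x$ and $y$.

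For $x=e_{12}$ and $y=-e_{12}$, the product involves the pairwise distinct super-classes of $e_{13},\dots,e_{1n}$. The number of terms is thus unbounded, which rules out an expansion as in Theorem \ref{main}(iii). Each individual coefficient is nevertheless polynomial, as asked in \cite[Question 7.2]{Tout}.

\begin{prop}\label{super}
Let $x,y,z\in\mathbf{u}_k$. For all $n\geq k$,
\[
d_{x,y}^z(n)=\sum_{\substack{x'\in\mathcal{O}_x(k),\ y'\in\mathcal{O}_y(k)\\ (1+x')(1+y')=1+z}}
q^{(n-k)\dim(\im x'\,\cap\,\im y')}.
\]
In particular $d_{x,y}^z(n)$ is a polynomial in $q^{n-k}$ with non-negative integer coefficients.
\end{prop}

\begin{proof}
Block multiplication shows that $\mathcal{O}_x(n)$ consists of the matrices $\left(\begin{smallmatrix}x'&X\\0&0\end{smallmatrix}\right)$, where $x'\in\mathcal{O}_x(k)$ and the $n-k$ columns of $X$ lie in $\im x'$. We must count the solutions of
\[
\begin{pmatrix}1+x'&X\\0&1\end{pmatrix}\begin{pmatrix}1+y'&Y\\0&1\end{pmatrix}=\begin{pmatrix}1+z&0\\0&1\end{pmatrix}.
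\]
The conditions are $(1+x')(1+y')=1+z$ and $X=-Y-x'Y$. This $X$ has its columns in $\im x'$ exactly when $Y$ does. So each column of $Y$ is chosen freely in $\im x'\cap\im y'$.
\end{proof}

\subsection{Open questions}\label{sec:questions}

The formulas of \cite[Section 5.2]{CH} suggest a positive answer to the first question below, but we have not proved it.

\begin{que}
In Theorem \ref{main}, can $\Lambda$ always be chosen so that each of its elements has a positive power equal to $1$ or to a prime power?
\end{que}

\begin{que}
Can Proposition \ref{modular}, and hence Theorem \ref{main}, be deduced from A.1, A.2 and B without the classification of finite simple groups?
\end{que}

\end{document}
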